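\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title[Isotypic $2$-representations via counting]
{Diagrams of isotypic $2$-representations\\ via counting summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof of the theorem of Chan and Mazorchuk on semi-simplicity of
diagrams of isotypic $2$-representations. The same count proves their vanishing theorem for
discrete extensions.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Finitary $2$-categories were introduced in \cite{MM1}. By \cite{MM5}, their finitary
$2$-representations are built from simple transitive subquotients. In \cite{CM}, Chan and Mazorchuk
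attached to each such $2$-representation a diagram which records how these subquotients are linked.
Their main theorem, \cite[Theorem~13]{CM}, concerns a finitary $2$-category with only idempotent
two-sided cells. It says that the diagram of an isotypic $2$-representation has no edges if the
apex of its simple transitive subquotient is {\em good}. Goodness asks that some positive
combination of the elements of the apex satisfy a polynomial equation of a special shape.
A companion result, \cite[Theorem~25]{CM}, gives vanishing of discrete extensions for weakly fiat
$2$-categories.

The proofs in \cite{CM} extend an argument from \cite{MM6} and proceed by manipulating this
polynomial equation. Kildetoft and Mazorchuk then used Perron--Frobenius theory to produce, for each
idempotent two-sided cell, an idempotent with positive coefficients in the algebra of that cell, see
\cite[Proposition~18]{KM}. Hence goodness is known to be automatic. The shortest earlier argument
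we know is based on this result. It is written out, in the presence of adjunctions, in
\cite[Lemma~2]{MMM}, and it ends with a two-line computation for a block triangular idempotent
matrix. To reach that computation one has to construct the apex, prove that its elements add up to
an operator with positive matrix, and construct the idempotent.

The purpose of this note is to give a proof in which none of these three steps occurs. We take
the sum $s$ of {\em all} indecomposable $1$-morphisms and count the summands produced by $s^n$.
Suppose that an edge joins two equivalent subquotients. Then the number of summands which cross
the edge exceeds the number which stay inside a subquotient by a factor of order at least $n$.
But this ratio is bounded, as there are only finitely many indecomposable $1$-morphisms.
The count is the single chain of inequalities \eqref{eq5}. It uses no eigenvalues and no
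polynomial identity, and we need only definitions from the literature. It yields both theorems of
\cite{CM} without the goodness assumption, and the second one also without its assumption on left cells.

Several ingredients are borrowed. The use of $2\times 2$ block matrices comes from \cite{MM6,CM}.
The square-zero argument in our proof of Theorem~\ref{thm2} is taken from the proof of
\cite[Theorem~13]{CM}, and the adjunction argument for Theorem~\ref{thm3} is a variant of the one for
\cite[Proposition~18]{CM}. Both are given in full below. The appearance of a factor $n$ in powers
of a reducible non-negative matrix is classical, see \cite{Ro,FS}. Our contribution is to set this
factor against the bound \eqref{eq3}.

Section~\ref{s2} recalls the definitions. Section~\ref{s3} contains the count and the proof of the
main theorem, which is Theorem~\ref{thm2}. Section~\ref{s4} applies the count to discrete extensions.

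\section{Finitary $2$-representations and their matrices}\label{s2}

\subsection{Finitary $2$-categories and cells}\label{s2.1}

Our terminology is that of \cite{CM}. Throughout, $\cC$ is a finitary $2$-category over an
algebraically closed field and $\mathbf{M}$ is a finitary $2$-representation of $\cC$. In particular,
$\cC$ has finitely many objects, the categories $\cC(\mathtt{i},\mathtt{j})$ and
$\mathbf{M}(\mathtt{i})$ are Krull--Schmidt with finitely many indecomposables up to isomorphism,
and both composition and action are biadditive. We write $\mathcal{S}[\cC]$ and
$\mathrm{Ind}(\mathbf{M})$ for the finite sets of isomorphism classes of indecomposable
$1$-morphisms of $\cC$ and of indecomposable objects of the $\mathbf{M}(\mathtt{i})$, respectively.

For $\mathrm{F},\mathrm{G}\in\mathcal{S}[\cC]$, the relation $\mathrm{F}\leq_J\mathrm{G}$ means that
$\mathrm{G}$ is a summand of some $\mathrm{H}\circ\mathrm{F}\circ\mathrm{H}'$. The equivalence classes of
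this preorder are the {\em two-sided cells}. A two-sided cell is {\em idempotent} if it contains
$\mathrm{G}_1,\mathrm{G}_2,\mathrm{G}_3$ with $\mathrm{G}_3$ a summand of $\mathrm{G}_1\circ\mathrm{G}_2$.

\subsection{Diagrams}\label{s2.2}

For $X,Y\in\mathrm{Ind}(\mathbf{M})$, write $X\to Y$ if $Y$ is a summand of $\mathrm{F}\,X$ for some
$1$-morphism $\mathrm{F}$. By the Krull--Schmidt property, one can take $\mathrm{F}\in\mathcal{S}[\cC]$.
The equivalence classes of the preorder $\to$ form a poset, whose Hasse diagram is the {\em diagram} of
$\mathbf{M}$. Thus an {\em edge} $\rho\to\tau$ is a pair of distinct comparable classes with no class
strictly between them. The diagram is {\em semi-simple} if there are no edges.

Each class $\rho$ gives a transitive subquotient $\mathbf{M}_\rho$ of $\mathbf{M}$. It is the additive
closure of all $Y$ with $\rho\to Y$, modulo the ideal generated by those $Y$ which are not in $\rho$.
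Factoring out the maximal proper $\cC$-stable ideal of $\mathbf{M}_\rho$ gives the {\em simple
transitive subquotient} at $\rho$. In both subquotients the indecomposable objects are indexed by
$\rho$, and, for $X,Y\in\rho$, the multiplicity of $Y$ in $\mathrm{F}\,X$ is the same as in $\mathbf{M}$.
One calls $\mathbf{M}$ {\em isotypic} if its simple transitive subquotients are pairwise equivalent.

\subsection{Action matrices}\label{s2.3}

Let $A$ be the split Grothendieck ring of $\cC$. It has $\mathbb{Z}$-basis $\mathcal{S}[\cC]$, and its
product is given by composition, with non-composable pairs multiplying to zero. The set $A_+$ of
non-negative integral combinations of basis elements is closed under products. It contains the unit,
which is the sum of the identity $1$-morphisms.

The action of $\cC$ defines a matrix representation $a\mapsto[a]$ of $A$, where the $(Y,X)$-entry of
$[\mathrm{F}]$ is the multiplicity of $Y$ in $\mathrm{F}\,X$ (zero if $\mathrm{F}$ cannot be applied to $X$).
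Let $[a]_{\tau,\rho}$ be the block with rows in the class $\tau$ and columns in the class $\rho$.
This block vanishes unless $\rho\to\tau$.

Any matrix representation $\varphi$ of $A$ which is non-negative on $A_+$ satisfies
\begin{equation}\label{eq1}
\mathrm{F}\leq_J\mathrm{G}\ \text{ and }\ \varphi(\mathrm{F})=0
\quad\Longrightarrow\quad\varphi(\mathrm{G})=0,
\end{equation}
because $0\leq\varphi(\mathrm{G})\leq\varphi(\mathrm{H})\varphi(\mathrm{F})\varphi(\mathrm{H}')$
entrywise, with $\mathrm{H},\mathrm{H}'$ as in Subsection~\ref{s2.1}.

\section{Diagrams of isotypic $2$-representations}\label{s3}

\subsection{Counting summands along an edge}\label{s3.1}

Let $\rho\to\tau$ be an edge in the diagram of $\mathbf{M}$. For $a\in A$, put
\begin{displaymath}
\varphi(a)=\begin{pmatrix}K_a&E_a\\0&N_a\end{pmatrix}:=
\begin{pmatrix}[a]_{\tau,\tau}&[a]_{\tau,\rho}\\0&[a]_{\rho,\rho}\end{pmatrix}.
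\end{displaymath}
Since no class lies strictly between $\rho$ and $\tau$, block multiplication shows that $\varphi$ is
a unital representation of $A$. It is non-negative on $A_+$.

\begin{lemma}\label{lem1}
There is no edge such that, for every $\mathrm{F}\in\mathcal{S}[\cC]$,
\begin{equation}\label{eq2}
E_{\mathrm{F}}\neq0\ \Longrightarrow\ K_{\mathrm{F}}\neq0\qquad\text{and}\qquad
K_{\mathrm{F}}\neq0\ \Longrightarrow\ N_{\mathrm{F}}\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\rho\to\tau$ is such an edge. Write $|P|$ for the sum of the entries of a matrix $P$.
As $\mathcal{S}[\cC]$ is finite, \eqref{eq2} provides a constant $c>0$ such that
\begin{equation}\label{eq3}
|E_a|\leq c\,|K_a|\qquad\text{and}\qquad|K_a|\leq c\,|N_a|
\end{equation}
for all $a\in\mathcal{S}[\cC]$. By linearity, \eqref{eq3} holds for all $a\in A_+$.

Let $s\in A_+$ be the sum of all elements of $\mathcal{S}[\cC]$, and let $K,E,N$ be the blocks of
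$\varphi(s)$. By the definition of $\to$, every entry of $K$ and of $E$ is at least $1$.
For non-negative matrices $P$ and $Q$, we have
\begin{equation}\label{eq4}
|PQ|\leq|P|\,|Q|\qquad\text{and}\qquad|P|\,|Q|\leq|PEQ|,
\end{equation}
whenever the respective product is defined. Indeed, $|P|\,|Q|$ is the sum of all terms $P_{ij}Q_{kl}$.
In $|PQ|$ only the terms with $j=k$ occur, while in $|PEQ|$ each term occurs with weight $E_{jk}\geq1$.

The upper right block of $\varphi(s)^{n+1}$ is $E_{s^{n+1}}=\sum_{i=0}^nK^iEN^{n-i}$. Using
\eqref{eq4}, together with \eqref{eq3} for powers of $s$, we obtain, for every $n\geq0$,
\begin{equation}\label{eq5}
\begin{aligned}
(n+1)\,|K^n|&\leq\sum_{i=0}^n|K^i|\,|K^{n-i}|\leq c\sum_{i=0}^n|K^i|\,|N^{n-i}|\\
&\leq c\,|E_{s^{n+1}}|\leq c^2\,|K^{n+1}|\leq c^2\,|K|\,|K^n|.
\end{aligned}
\end{equation}
Since $|K^n|>0$, this gives $n+1\leq c^2|K|$ for all $n$, which is absurd.
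\end{proof}

\subsection{The main theorem}\label{s3.2}

The following statement is \cite[Theorem~13]{CM} with the assumption on the apex omitted.
In this form it is \cite[Conjecture~12]{CM}.

\begin{theorem}\label{thm2}
If all two-sided cells of a finitary $2$-category $\cC$ are idempotent, then every isotypic
$2$-representation $\mathbf{M}$ of $\cC$ has a semi-simple diagram.
\end{theorem}

\begin{proof}
Suppose that there is an edge $\rho\to\tau$. The simple transitive subquotients at $\rho$ and $\tau$
are equivalent, so they are annihilated by the same $1$-morphisms. Thus $K_{\mathrm{F}}=0$ if and only if
$N_{\mathrm{F}}=0$. This gives the second implication in \eqref{eq2}.

For the first, let $\mathrm{F}\in\mathcal{S}[\cC]$ satisfy $K_{\mathrm{F}}=0$, so that $N_{\mathrm{F}}=0$ too.
In the two-sided cell of $\mathrm{F}$, choose $\mathrm{G}_1,\mathrm{G}_2,\mathrm{G}_3$ with $\mathrm{G}_3$
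a summand of $\mathrm{G}_1\circ\mathrm{G}_2$. By \eqref{eq1}, applied to $a\mapsto K_a$ and $a\mapsto N_a$,
the diagonal blocks of $\varphi(\mathrm{G}_1)$ and $\varphi(\mathrm{G}_2)$ vanish. Hence
$0\leq\varphi(\mathrm{G}_3)\leq\varphi(\mathrm{G}_1)\varphi(\mathrm{G}_2)=0$. Now \eqref{eq1} gives
$\varphi(\mathrm{F})=0$, and so $E_{\mathrm{F}}=0$.

Therefore \eqref{eq2} holds for all $\mathrm{F}$, contradicting Lemma~\ref{lem1}.
\end{proof}

The proof applies verbatim to any $\mathbf{M}$ whose simple transitive subquotients are all
annihilated by the same $1$-morphisms.

\section{Discrete extensions for weakly fiat $2$-categories}\label{s4}

\subsection{Discrete extensions and supports}\label{s4.1}

Let $\mathbf{K}$ and $\mathbf{N}$ be transitive $2$-representations of $\cC$. By its definition in
\cite[Subsection~5.2]{CM}, the set $\mathrm{Dext}(\mathbf{N},\mathbf{K})$ of {\em discrete extensions}
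is non-empty exactly when there is an $\mathbf{M}$ whose diagram consists of two vertices and
an edge $\rho\to\tau$, with $\mathbf{M}_\tau$ equivalent to $\mathbf{K}$ and $\mathbf{M}_\rho$
equivalent to $\mathbf{N}$.

Put $\supp(\mathbf{K}):=\{\mathrm{F}\in\mathcal{S}[\cC]:\mathbf{K}(\mathrm{F})\neq0\}$. The results of
\cite{CM} are phrased in terms of the {\em apex} $\mathcal{J}_{\mathbf{K}}$, which is the greatest
two-sided cell in $\supp(\mathbf{K})$. By \eqref{eq1}, supports are closed downwards under $\leq_J$.
So the condition $\mathcal{J}_{\mathbf{K}}\leq_J\mathcal{J}_{\mathbf{N}}$ says precisely that
$\supp(\mathbf{K})\subseteq\supp(\mathbf{N})$. We mention the apex only to make this translation.

\subsection{Vanishing of discrete extensions}\label{s4.2}

If $\cC$ is {\em weakly fiat}, then every $1$-morphism $\mathrm{F}$ has a right adjoint $\mathrm{F}^*$
in $\cC$. We use no other part of the definition. The next statement is \cite[Theorem~25]{CM}
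with its assumptions (a) and (c) omitted.

\begin{theorem}\label{thm3}
Let $\mathbf{K}$ and $\mathbf{N}$ be transitive $2$-representations of a weakly fiat $2$-category $\cC$.
If $\supp(\mathbf{K})\subseteq\supp(\mathbf{N})$, that is, if
$\mathcal{J}_{\mathbf{K}}\leq_J\mathcal{J}_{\mathbf{N}}$, then
$\mathrm{Dext}(\mathbf{N},\mathbf{K})=\varnothing$.
\end{theorem}

\begin{proof}
Suppose that $\mathbf{M}$ and $\rho\to\tau$ are as in Subsection~\ref{s4.1}. The assumption on
supports is the second implication in \eqref{eq2}.

For the first, let $E_{\mathrm{F}}\neq0$, so that some $Y\in\tau$ is a summand of $\mathrm{F}\,X$ for some
$X\in\rho$. The additive closure of $\tau$ is $\cC$-stable, hence it contains $Z:=\mathrm{F}^*\,Y$ and
$\mathrm{F}\,Z$. By adjunction in $\mathbf{M}$,
\begin{displaymath}
\mathrm{Hom}(X,Z)\cong\mathrm{Hom}(\mathrm{F}\,X,Y)\neq0\qquad\text{and}\qquad
\mathrm{Hom}(\mathrm{F}\,Z,Y)\cong\mathrm{Hom}(Z,Z).
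\end{displaymath}
The first formula gives $Z\neq0$, and then the second gives $\mathrm{F}\,Z\neq0$. Thus
$K_{\mathrm{F}}\neq0$. So \eqref{eq2} holds for all $\mathrm{F}$, contradicting Lemma~\ref{lem1}.
\end{proof}

\begin{corollary}\label{cor4}
If $\cC$ is weakly fiat and $\mathrm{Dext}(\mathbf{N},\mathbf{K})\neq\varnothing$, then
$\supp(\mathbf{N})\subsetneq\supp(\mathbf{K})$, that is,
$\mathcal{J}_{\mathbf{N}}<_J\mathcal{J}_{\mathbf{K}}$.
\end{corollary}

\begin{proof}
Take $\mathbf{M}$ as above. The adjunction argument did not use the assumption on supports, so,
by non-negativity, $E_a\neq0$ implies $K_a\neq0$ for all $a\in A_+$. Let $N_{\mathrm{F}}\neq0$, and let
$s$ be as in the proof of Lemma~\ref{lem1}. All entries of $E_s$ are positive, so
$E_{s\mathrm{F}}=K_sE_{\mathrm{F}}+E_sN_{\mathrm{F}}\neq0$. Hence
$K_sK_{\mathrm{F}}=K_{s\mathrm{F}}\neq0$, and so $K_{\mathrm{F}}\neq0$. This shows that
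$\supp(\mathbf{N})\subseteq\supp(\mathbf{K})$, and Theorem~\ref{thm3} excludes equality.
\end{proof}

\begin{thebibliography}{MMM}

\bibitem[CM]{CM} A.~Chan, V.~Mazorchuk. Diagrams and discrete extensions for finitary
$2$-representations. Math. Proc. Cambridge Philos. Soc. {\bf 166} (2019), no.~2, 325--352.
Statements are numbered here as in the preprint arXiv:1601.00080 of January 2016.

\bibitem[FS]{FS} S.~Friedland, H.~Schneider. The growth of powers of a nonnegative matrix.
SIAM J. Algebraic Discrete Methods {\bf 1} (1980), no.~2, 185--200.

\bibitem[KM]{KM} T.~Kildetoft, V.~Mazorchuk. Special modules over positively based algebras.
Doc. Math. {\bf 21} (2016), 1171--1192.

\bibitem[MMM]{MMM} M.~Mackaay, V.~Mazorchuk, V.~Miemietz. Applying projective functors to arbitrary
holonomic simple modules. arXiv:2311.04191.

\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of finitary $2$-categories.
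Compositio Math. {\bf 147} (2011), 1519--1545.

\bibitem[MM5]{MM5} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of finitary
$2$-categories. Trans. Amer. Math. Soc. {\bf 368} (2016), 7623--7644.

\bibitem[MM6]{MM6} V.~Mazorchuk, V.~Miemietz. Isotypic faithful $2$-representations of
$\mathcal{J}$-simple fiat $2$-categories. Math. Z. {\bf 282} (2016), 411--434.

\bibitem[Ro]{Ro} U.~Rothblum. Algebraic eigenspaces of nonnegative matrices.
Linear Algebra Appl. {\bf 12} (1975), 281--292.

\end{thebibliography}

\end{document}
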